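\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Hn}{\mathscr{H}^n}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Heat kernels and small balls detect the smoothness of RCD$(K,N)$ spaces}
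\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularity of RCD$(K,N)$ spaces through two scalar functions of a single point, the on-diagonal heat kernel $\rho(x,x,t)$ and the volume of small balls. We prove the following.
\begin{enumerate}
\item[(1)] If $\rho(x,x,t)$ is independent of $x$, then the space, compact or not, is a smooth Riemannian manifold.
\item[(2)] A non-collapsed space is smooth if and only if the volume ratio of its balls has a locally uniform asymptotic expansion in even powers of the radius. The same holds for $\rho(x,x,t)$ and integer powers of $t$.
\end{enumerate}
A space in which the volume of a ball is independent of its center is shown to be a $C^{1,\alpha}$ Riemannian manifold which is smooth either everywhere or nowhere. We do not exclude the second alternative.
\end{abstract}

\tableofcontents

\section{Introduction}

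In $\R^n$, neither the volume of a ball nor the value of the heat kernel on the diagonal depends on the base point. On a smooth Riemannian manifold $(M^n,g)$ the two quantities have the classical expansions (see \cite{GV79,BGV})
\begin{equation}\label{classical}
\frac{\mathrm{vol}(B_r(x))}{\omega_nr^n}\sim 1-\frac{\mathrm{scal}(x)}{6(n+2)}r^2+\cdots,\qquad
(4\pi t)^{n/2}\rho(x,x,t)\sim 1+\frac{\mathrm{scal}(x)}{6}t+\cdots
\end{equation}
in powers of $r^2$ and of $t$. Requiring independence of $x$ leads to two classes of spaces. The first was introduced for manifolds by Kowalski--Vanhecke \cite{KV82}.

\begin{defn}
A metric measure space $(X,\sd,\m)$ is \textit{ball-homogeneous} if $\m(B_r(x))=\theta(r)$ for all $x\in X$ and all $r$ smaller than a fixed positive number. A space with heat kernel $\rho$ is \textit{heat-homogeneous} if $\rho(x,x,t)$ is independent of $x$ for every $t>0$.
\end{defn}

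These are the one-point versions of the conditions defining harmonic manifolds, which prescribe $\rho(x,y,t)$ or the volume of $B_r(x)\cap B_s(y)$ for every pair $x,y$. They are much weaker. A harmonic manifold is Einstein, so its metric solves an elliptic system. The one-point conditions hold on every homogeneous manifold and give only scalar equations for the metric tensor. The purpose of this paper is to show that such scalar information nevertheless controls the full regularity of a non-smooth space.

\subsection{RCD spaces}

RCD$(K,N)$ spaces are metric measure spaces with Hilbertian Sobolev space, Ricci curvature at least $K$ and dimension at most $N$ in a synthetic sense \cite{G15}. An RCD$(K,n)$ space whose measure is $\Hn$ is called non-collapsed \cite{DG18}.

Several conditions are known to remove their singularities. Huang proved smoothness for compact spaces which the heat kernel immerses isometrically \cite{H23}, and for compact spaces satisfying either of the two-point conditions above \cite{H24}. Honda--Nepechiy \cite{HN24} proved it for locally homogeneous spaces. Honda--Zhang \cite{HZ26} obtained a $W^{1,p}$ metric from a positive injectivity radius, and smoothness if in addition the Bochner identity holds. Antonelli--Sz\'ekelyhidi \cite{AS26} obtained a $C^{1,\alpha}$ metric on the regular set when the space is already smooth, with bounded Ricci curvature, off a set of codimension greater than two. Each of these results assumes local isometries, or information on pairs of points or on tensors.

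Less is known under one-point conditions. Huang \cite[Sec.~4.3.1]{H24} showed that a ball-homogeneous RCD space is non-collapsed and is a H\"older manifold. He asked whether a compact one is smooth, or at least a Lipschitz manifold. The bi-Lipschitz charts at regular points announced in \cite{O26} give the Lipschitz statement, but not continuity of the metric tensor.

\subsection{Contributions}

We say that an open set is \textit{smooth} if it is locally isometric to a $C^\infty$ Riemannian manifold without boundary. Our first theorem answers the heat kernel form of Huang's question.

\begin{thm}[Smoothness of heat-homogeneous spaces]\label{thmA}
Every heat-homogeneous $\mathrm{RCD}(K,N)$ space $(X,\sd,\m)$ is isometric to a complete smooth Riemannian manifold, and $\m$ is a constant multiple of the Riemannian volume.
\end{thm}

Thus, in the smoothness theorem of \cite{H24} for radial heat kernels, both compactness and all off-diagonal information can be dropped. The proof rests on a converse to \eqref{classical}, which involves no homogeneity.

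\begin{defn}
A function $f(x,t)$ \textit{has an expansion} on an open set $U$ if there are functions $a_j:U\to\R$ such that, for every $M$,
\[
f(x,t)=1+\sum_{0<j<M}a_j(x)t^j+O(t^M)\quad\text{as }t\downarrow0,
\]
locally uniformly in $x\in U$. No regularity is required of the $a_j$.
\end{defn}

\begin{thm}[Characterization of smoothness]\label{thmB}
For an open subset $U$ of a non-collapsed $\mathrm{RCD}(K,n)$ space, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $U$ is smooth.
\item[$(2)$] $\Hn(B_{\sqrt t}(x))/(\omega_nt^{n/2})$ has an expansion on $U$.
\item[$(3)$] $(4\pi t)^{n/2}\rho(x,x,t)$ has an expansion on $U$.
\end{enumerate}
\end{thm}

So the volume function alone decides whether a non-collapsed RCD space is a smooth manifold. For ball-homogeneous spaces this gives the following.

\begin{thm}[Regularity of ball-homogeneous spaces]\label{thmC}
Let $(X,\sd,\m)$ be a ball-homogeneous $\mathrm{RCD}(K,N)$ space of essential dimension $n$. Then:
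\begin{enumerate}
\item[$(1)$] $X$ is a Riemannian manifold of class $C^{1,\alpha}$ for every $\alpha<1$.
\item[$(2)$] $X$ is smooth if and only if it is smooth near one point, if and only if $\theta(r)/r^n$ has an asymptotic expansion in powers of $r^2$.
\end{enumerate}
\end{thm}

\begin{cor}
An $\mathrm{RCD}(K,N)$ space whose small balls have the same volume as those of a space form, or of any smooth ball-homogeneous manifold, is smooth.
\end{cor}

Thm.~\ref{thmC} does not settle Huang's question for balls. It reduces that question to the behavior at $r=0$ of the single function $\theta$; see Rmk.~\ref{rmkgap}.

\subsection{Outline of the proofs}

In Section~\ref{sec3} we show that power decay of the volume deficit yields harmonic charts with a H\"older continuous metric. The harmonic functions are built as in Cheeger--Colding \cite{CC96}. We need estimates linear in the deficit, in the spirit of \cite{CJN21}.

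Section~\ref{sec4} proves Thm.~\ref{thmB}. At the flat metric, the first variation of the heat kernel and of the Gaussian volume (a functional also studied in \cite{FHS26}) sees only the scalar curvature. The second variation, integrated over the base point, has a sign on all remaining components. A finite difference in $t$ removes the terms of the expansion and preserves this sign, so it measures the energy of the metric at frequency $t^{-1/2}$. We localize this identity and gain a fixed amount of regularity. For heat invariants of smooth metrics, the sign is the mechanism behind isospectral compactness \cite{OPS88,Gi88}, and the second variation of the heat trace goes back to \cite{BV90}.

In Section~\ref{sec5} we prove Thms.~\ref{thmA} and \ref{thmC}. The difficulty is that homogeneity does not by itself provide an expansion. In the heat-homogeneous case the metrics pulled back by the heat kernel are smoother than $g$ and have constant trace. Where their span has maximal dimension, they determine $g$. This gives smoothness near one point, hence an expansion at every point.

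\section{Preliminaries}

We write $\sd_x=\sd(x,\cdot)$, and $\omega_n$ for the volume of the Euclidean unit ball. Constants $c,C>0$ may change from line to line. Spaces of essential dimension one are lines, circles, rays or segments, for which our statements are elementary, so we assume $n\geqslant2$.

\subsection{RCD spaces and heat kernel}

\begin{lem}[Measure structure]\label{noncol}
A heat-homogeneous or ball-homogeneous $\mathrm{RCD}(K,N)$ space of essential dimension $n$ has $\m=c\Hn$, and $(X,\sd,\Hn)$ is an $\mathrm{RCD}(K,n)$ space.
\end{lem}

\begin{proof}
We follow \cite{H24}. By \cite{AHT18}, at almost every $x$ the ratio $\m(B_r(x))/(\omega_nr^n)$ has a finite positive limit, which is the density of $\m$ with respect to $\Hn$, and $\m(B_{\sqrt t}(x))\rho(x,x,t)\to\omega_n(4\pi)^{-n/2}$. Under either hypothesis this density is a constant $c$. Moreover $\m(B_r(x))$ is comparable to $r^n$ for all $x$ and $r\leqslant1$; in the heat case this uses the Gaussian bounds of \cite{JLZ16}. Hence $\m=c\Hn$, and \cite[Thms.~1.5 and 2.22]{BGHZ23} give the last assertion.
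\end{proof}

From now on $X$ is a non-collapsed RCD$(K,n)$ space, $\m=\Hn$, and without loss of generality $K\leqslant0$. Let $V_K(r)$ and $k_t(r)$ be the ball volume and the heat kernel of the model space $\mathbb M$ with Ricci curvature $K$. The \textit{volume deficit}
\[
\delta(x,r)=1-\m(B_r(x))/V_K(r)\in[0,1)
\]
is non-decreasing in $r$. For a smooth non-increasing radial function $\varphi$ with Gaussian decay, and any $s>0$,
\begin{equation}\label{layer}
\int_{\mathbb M}\var\!\!\!\phantom{}\varphi-\int_X\varphi(\sd_x)\,d\m=\int_0^\infty|\varphi'(r)|V_K(r)\delta(x,r)\,dr\geqslant\varphi(s)V_K(s)\delta(x,s).
\end{equation}
The Laplacian comparison theorem \cite{G15} makes $k_t(\sd_x)$ a subsolution of the heat equation. As in Cheeger--Yau \cite{CY81}, it follows that $e^{s\Delta}(k_t(\sd_x))\geqslant k_{t+s}(\sd_x)$ and $\rho(x,\cdot,t)\geqslant k_t(\sd_x)$.

\begin{lem}\label{heatvol}
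For $t\leqslant1$ and $c=c(K,n)$,
\[
c\,t^{-n/2}\delta(x,\sqrt t)\leqslant\rho(x,x,2t)-k_{2t}(0)\leqslant2\sup_X\rho(x,\cdot,t)\int_0^\infty|k_t'|V_K\,\delta(x,r)\,dr.
\]
\end{lem}

\begin{proof}
Write $\rho=\rho(x,\cdot,t)$ and $k=k_t(\sd_x)$. Then $\int\rho^2=\rho(x,x,2t)$ and $\int\rho k\geqslant k_{2t}(0)$. Expanding $\int(\rho-k)^2\geqslant0$ gives $\rho(x,x,2t)-k_{2t}(0)\geqslant k_{2t}(0)-\int k^2$, and we apply \eqref{layer} to $k_t^2$. For the upper bound,
\[
\rho(x,x,2t)-k_{2t}(0)\leqslant\int(\rho^2-k^2)\leqslant2\sup\rho\,\Big(1-\int k\Big),
\]
and we apply \eqref{layer} to $k_t$.
\end{proof}

A small ball around a regular point does not meet the boundary of $X$. Hence the theorem of Bru\`e--Mondino--Semola \cite[Thm.~1.2]{BMS23} provides a ball $B\subset X$ with
\begin{equation}\label{BMS}
\fint_B\delta(x,r)\,d\m(x)\leqslant Cr\quad\text{for all }r>0.
\end{equation}

We also use the \textit{locality} of the heat kernel. If two spaces with Gaussian upper bounds are isometric near $x$, their values of $\rho(x,x,t)$ differ by $O(t^M)$ for every $M$, locally uniformly. This follows by comparing both with a Dirichlet heat kernel.

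\subsection{Convergence and calculus on RCD spaces}

By a \textit{compactness argument} we mean the use of the following two facts. If $K\to0$ and $\delta(x,2r)\to0$, then $B_r(x)$ converges to a Euclidean ball \cite{DG18}. Along such a sequence, harmonic functions bounded in $H^{1,2}$ subconverge to a harmonic function, locally uniformly and locally strongly in $H^{1,2}$ \cite{AH18}.

We freely use the Poincar\'e and Sobolev inequalities, the interior gradient estimate \cite{J14}, and cut-off functions with bounded Laplacian \cite{MN19}. For a function $f$ with constant Laplacian on an open set, put
\[
\bB(f)=\tfrac12\bD|\nabla f|^2-\Big(\tfrac1n(\Delta f)^2+K|\nabla f|^2\Big)\m,
\]
where $\bD$ is the measure-valued Laplacian. By Bochner's inequality, $\bB$ is a non-negative quadratic form with values in measures. If $f$ is harmonic, then $\bB(f)\geqslant|\Hess f|^2\m$ \cite{G18}, and testing with a cut-off function gives
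\begin{equation}\label{cacc}
\bB(f)(B_{s/2}(y))\leqslant Cs^{-2}\int_{B_s(y)}|\nabla f|^2\,d\m\qquad\text{for }|K|s^2\leqslant1.
\end{equation}

\section{Riemannian structure under decay of the volume deficit}\label{sec3}

\subsection{A linear splitting estimate}

Set $\cD(x,r)=|K|r^2+\sup_{y\in B_{2r}(x)}\delta(y,20r)$. This quantity is scale invariant.

\begin{lem}\label{split}
If $\cD=\cD(x,1)\leqslant c(n)$, there is a harmonic map $u:B_3(x)\to\R^n$ whose Gram matrix $G^{ij}=\langle\nabla u_i,\nabla u_j\rangle$ has mean $I$ on $B_1(x)$, and such that, with $C=C(n)$,
\[
|\nabla u|\leqslant C,\qquad\bB(u_i)(B_3(x))\leqslant C\cD,\qquad\fint_{B_1(x)}|G-I|^2\,d\m\leqslant C\cD.
\]
\end{lem}

\begin{proof}
Let $y\in B_2(x)$, $f=\sd_y^2/2$ and $\mu=n\m-\bD f$. By Laplacian comparison, $\mu\geqslant-C\cD\m$ on $B_{20}(y)$. For $\varphi=(200-f)_+$ we have
\[
\int\varphi\,d\mu=\int_{B_{20}(y)}(n\varphi-\sd_y^2)\,d\m=O(\cD),
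\]
because the middle term vanishes in $\R^n$ and $|\m(B_s(y))-\omega_ns^n|\leqslant C\cD$ for $s\leqslant20$. Hence $|\mu|(B_{10}(x))\leqslant C\cD$.

Solve $\Delta b_y=n$ on $B_{10}(x)$ with $w=b_y-f\in H^{1,2}_0$. Then $|w|\leqslant C$ and $\bD w=\mu$. Testing with truncations of $w$ gives $\int_{\{|w|<k\}}|\nabla w|^2\leqslant Ck\cD$ for every $k>0$. In particular $\int|\nabla w|^2\leqslant C\cD$.

We also need an $L^1$ bound, which is the argument of Boccardo--Gallou\"et \cite{BG89}. The Sobolev inequality gives $\m(\{|w|>k\})\leqslant C(\cD/k)^\chi$ for some $\chi>1$. Optimizing in $k$, we get $\m(\{|\nabla w|>\lambda\})\leqslant C(\cD/\lambda)^{2\chi/(1+\chi)}$. Both exponents exceed one, so $\int(|w|+|\nabla w|)\leqslant C\cD$.

Since $|\nabla f|^2=2f$, the function
\[
|\nabla b_y|^2-2b_y=2\langle\nabla f,\nabla w\rangle+|\nabla w|^2-2w
\]
has $L^1$ norm at most $C\cD$. Now $\bB(b_y)=\frac12\bD(|\nabla b_y|^2-2b_y)-K|\nabla b_y|^2\m$, so a cut-off function gives $\bB(b_y)(B_3(x))\leqslant C\cD$.

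Let $y_i$ correspond to the basis vector $e_i$ under a Gromov--Hausdorff approximation. The functions $b_x-b_{y_i}$ are harmonic and obey the same bound on $\bB$. By a compactness argument their mean Gram matrix is close to $I$, and we normalize it by a linear map. The last estimate is the Poincar\'e inequality, since $|\nabla G|\leqslant C|\Hess u|$.
\end{proof}

\subsection{Harmonic charts}

\begin{prop}\label{charts}
Let $0<\alpha<\beta/2\leqslant1$, and suppose that $\delta(y,r)\leqslant Cr^\beta$ for all $y$ near $x$ and all $r>0$. Then $x$ has a harmonic bi-Lipschitz chart in which $\sd$ is induced by a Riemannian metric $g\in C^\alpha\cap W^{1,2}$. If $\alpha>1/2$, then $g\in C^{1,2\alpha-1}$.
\end{prop}

\begin{proof}
After rescaling, $\cD(y,s)\leqslant\eps s^\beta$ for $y\in B_1(x)$ and $s\leqslant1$, with $\eps$ as small as we wish. Let $u$ be the map of Lem.~\ref{split} at $(x,1)$, with Gram matrix $G$. Fix $y\in B_1(x)$ and let $u^s$ be the corresponding map at $(y,s)$. For harmonic $f$ define the seminorm
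\[
E(f,s)=\min_{a\in\R^n}\Big(\fint_{B_s(y)}|\nabla(f-a\cdot u^s)|^2\,d\m\Big)^{1/2}.
\]

\textbf{Step 1 Decay of the excess.} If $|\nabla f|\leqslant C$ on $B_{2s}(y)$, then
\begin{equation}\label{exc}
E(f,s)^2\leqslant Cs^2\fint_{B_{2s}(y)}|\Hess f|^2\,d\m+C\cD(y,s).
\end{equation}
Indeed, for the minimizer $z=f-a\cdot u^s$ the functions $\langle\nabla z,\nabla u_j^s\rangle$ have mean zero. By the Poincar\'e inequality their mean squares obey this bound. They control $|\nabla z|$ wherever the Gram matrix of $u^s$ is within $1/2$ of $I$, because the tangent module has dimension $n$. The remaining set has relative measure at most $C\cD(y,s)$, and $|\nabla z|\leqslant C$ there.

Next, fix $\eta<1/4$. If $\eps$ is small in terms of $\eta$, every harmonic $z$ on $B_s(y)$ satisfies
\[
E(z,\eta s)\leqslant C(n)\,\eta\Big(\fint_{B_s(y)}|\nabla z|^2\,d\m\Big)^{1/2}.
\]
This holds in $\R^n$ and passes to $X$ by a compactness argument. Apply it to the minimizer $z=u_i-a\cdot u^s$, and apply \eqref{exc} to $a\cdot u^s$ at scale $\eta s$. We obtain
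\[
E(u_i,\eta s)\leqslant C(n)\,\eta\,E(u_i,s)+C_\eta\sqrt\eps\,s^{\beta/2}.
\]
Choose $\eta$ with $C(n)\eta\leqslant\eta^\alpha/2$. Since $E(u_i,1)\leqslant C\sqrt\eps$ by \eqref{exc}, iteration gives $E(u_i,s)\leqslant C\sqrt\eps\,s^\alpha$ for $s=\eta^j$.

\textbf{Step 2 The chart.} By Step 1, the mean oscillation of $G$ on $B_s(y)$ is at most $C\sqrt\eps\,s^\alpha$. By Campanato's criterion $G$ is $\alpha$-H\"older continuous on $B_1(x)$, and $|G-I|\leqslant C\sqrt\eps$. Put $g=G^{-1}$.

A harmonic map on a Euclidean ball with Gram matrix $I$ is an isometry. Hence a compactness argument at scale $\sd(y,z)$, applied to $G(y)^{-1/2}u$, shows that $|u(y)-u(z)|_{g(y)}/\sd(y,z)$ is close to $1$ on $B_{1/8}(x)$. It also shows that this ratio tends uniformly to $1$ as $\sd(y,z)\to0$. The ball is a topological manifold by Reifenberg's theorem \cite[Appendix 1]{CC97}, so $u$ is open. Thus $u$ is a bi-Lipschitz chart, and lengths of curves are $g$-lengths. Near $x$, the distance, measure and Laplacian of $X$ are therefore those of $g$. Finally $|\nabla G|\leqslant C|\Hess u|\in L^2$.

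\textbf{Step 3 Higher regularity.} Write $u_i=z+a\cdot u^s$ as in Step 1. By \eqref{cacc} and Lem.~\ref{split},
\[
\bB(u_i)(B_{s/2}(y))\leqslant Cs^{n-2+2\alpha}.
\]
By polarization, $\mu=\bD G^{ij}$ satisfies $|\mu|(B_s(y))\leqslant Cs^{n-2+2\alpha}$. If $\alpha>1/2$, the gradient $Y$ of the Euclidean Newtonian potential of a cut-off of $\mu$ lies in $C^{2\alpha-1}$. Locally $\partial_k(\sqrt{\det g}\,g^{kl}\partial_lG^{ij})=\dv Y$, and Schauder theory in divergence form gives $G\in C^{1,2\alpha-1}$.
\end{proof}

\section{Smoothness from asymptotic expansions}\label{sec4}

In this section $g$ is a metric on $\R^n$, and $\Phi$ is either of the functionals
\[
\mathsf V[g](x,t)=(4\pi t)^{-n/2}\int e^{-\sd_g^2(x,y)/4t}\,d\mathrm{vol}_g(y),\qquad
\mathsf H[g](x,t)=(4\pi t)^{n/2}\rho_g(x,x,t).
\]
Both are invariant under diffeomorphisms and parabolic rescaling, and both equal $1$ for constant metrics. We set $\Phi[g](x,0)=1$.

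\subsection{Perturbation of the two functionals}

Let $L_th$ and $Q_t(h)$ be the linear and quadratic terms in the expansion of $\Phi[I+h](\cdot,t)$, with $L_0=Q_0=0$. Let $\sigma(h)=\partial_i\partial_jh_{ij}-\Delta\tr h$ be the linearized scalar curvature. Here the trace, divergence and Laplacian are Euclidean. The next lemma is computed in the Appendix.

\begin{lem}[Variations at the flat metric]\label{flat}
There are non-zero positive measures $\pi_1,\pi_2$ on $(0,1]$, with $\int y^{-1}d\pi_1+\int y\,d\pi_2<\infty$, such that the following holds.
\begin{enumerate}
\item[$(1)$] $L_th=\pm t\int e^{ty\Delta}\sigma(h)\,d\pi_1(y)$. In particular $|L_th|\leqslant C\|h\|_\infty$.
\item[$(2)$] Put $Jh=(h,\sqrt t\,\nabla h)$. There is a tensor-valued finite measure $\nu$, independent of $t$ and with all moments finite, such that
\[
Q_t(h)(x)=\int Jh(x+\sqrt t\,y)\otimes Jh(x+\sqrt t\,z)\cdot d\nu(y,z).
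\]
\item[$(3)$] $\int Q_t(h)\,dx=(2\pi)^{-n}\int\mathcal Q_{t,\xi}(\hat h(\xi))\,d\xi$ for $h\in H^1$, where $\mathcal Q_{t,\xi}$ is a Hermitian form with $|\mathcal Q_{t,\xi}(T)|\leqslant Ct|\xi|^2|T|^2$. If $\tr T=0$ and $T\xi=0$, then
\[
\mathcal Q_{t,\xi}(T)=\pm|T|^2\int\big(1-e^{-t|\xi|^2y}\big)\,d\pi_2(y).
\]
\end{enumerate}
The signs depend only on $\Phi$.
\end{lem}

\begin{lem}[Variations at a smooth metric]\label{pert}
There are $\eps_0,C_0>0$, depending only on $n$, with the following property. Let $\bar g$ be smooth with all derivatives bounded and $\|\bar g-I\|_{C^3}\leqslant\eps_0$. Put $e(x)=\|\bar g-I\|_{C^3(B_2(x))}$. There are linear operators $\bar L_t$ such that, for $t\leqslant1$, $\eta=\|h\|_{C^{3/2}}\leqslant\eps_0t$ and every $M$:
\begin{enumerate}
\item[$(1)$] $\Phi[\bar g]=1+\sum_{0<j<M}c_j(x)t^j+O(t^M)$.
\item[$(2)$] $\bar L_th=L_th+O(t^{-C_0}\eta\,e^{1/2}+t^M)$, and
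\[
\Phi[\bar g+h]=\Phi[\bar g]+\bar L_th+Q_t(h)+O\big(t^{-C_0}\eta^2(e+\eta)^{1/2}+t^M\big).
\]
\item[$(3)$] If $\chi$ is smooth and supported in a unit ball, then, with $b_j$ independent of $t$ and $k=k(n,M)$,
\[
\int\chi\,\bar L_th\,dx=\sum_{0<j<M}b_jt^j+O(t^M\|\chi\|_{C^k}).
\]
\end{enumerate}
The implied constants depend only on $n$, $M$ and bounds for finitely many derivatives of $\bar g$.
\end{lem}

\begin{proof}
Assertion (1) is classical. The point of (3) is that the remainder involves no high derivatives of $h$. We show that the left side is $\int\langle h,\kappa_t\rangle\,dx$, where $\kappa_t$ has an expansion in non-negative integer powers of $t$, with remainder $O(t^M\|\chi\|_{C^k})$ in $L^1$. The constant term must vanish, because $\bar L_th=O(t)$ for smooth $h$, as one sees by differentiating (1) in the metric.

\textbf{The case $\Phi=\mathsf V$.} Points $y$ with $\bar\sd(x,y)>1/2$ contribute $O(t^M)$. For the others, $\sd^2_{\bar g+h}(x,y)$ is the minimum of $\mathsf E_{\bar g+h}(\gamma)=\int_0^1(\bar g+h)(\dot\gamma,\dot\gamma)$ over curves in $B_2(x)$ from $x$ to $y$. Let $\gamma$ be the $\bar g$-geodesic. It is within $Ce$ of the segment in $C^1$. For competitors $\gamma+v$, with $v\in H^1_0$ and $\|v\|=\|\dot v\|_{L^2}\leqslant C$, we have
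\begin{align*}
\mathsf E_{\bar g}(\gamma+v)&=\bar\sd^2+(1+O(e))\|v\|^2,\\
\mathsf E_h(\gamma+v)&=\mathsf E_h(\gamma)+2\int_0^1F\cdot\dot v+O\big(\eta e^{1/2}\|v\|+\eta\|v\|^{3/2}\big).
\end{align*}
Here, with $z=y-x$,
\begin{equation}\label{defF}
F(a)=h(x+az)z-\frac12\int_0^a(\nabla h_{ij})(x+a'z)\,z^iz^j\,da'.
\end{equation}
The minimizer has $\|v\|\leqslant C\eta$. The minimum of $\|v\|^2+2\int F\cdot\dot v$ is $-\Var F$, where $\Var F=\int_0^1|F-\int_0^1F|^2$. Therefore
\begin{equation}\label{dist}
\sd^2_{\bar g+h}=\bar\sd^2+\mathsf E_h(\gamma)-\Var F+O\big(\eta^2(e+\eta)^{1/2}\big).
\end{equation}
Expanding the Gaussian and the volume element proves (2), with
\[
\bar L_th(x)=(4\pi t)^{-n/2}\int_{\bar\sd\leqslant1/2}e^{-\bar\sd^2/4t}\Big(\frac12\tr_{\bar g}h(y)-\frac1{4t}\int_0^1h(\dot\gamma(a),\dot\gamma(a))\,da\Big)d\mathrm{vol}_{\bar g}(y).
\]
For (3), fix $a$ and change variables from $(x,y)$ to $(p,w)=(\gamma(a),\dot\gamma(a))$. In the trace term take $a=1$. This change is smooth, and $\bar\sd=|w|_{\bar g(p)}$. Thus $\kappa_t(p)$ is the Gaussian average in $w$ of an expression $f_1(p,w)+t^{-1}f_2(p,w)\,w\otimes w$ with $f_1,f_2$ smooth. Taylor expansion in $w$ gives the required expansion, since odd terms integrate to zero.

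\textbf{The case $\Phi=\mathsf H$.} For complex symmetric $g$ near $I$ in $C^{3/2}$, the operator $\Delta_g$ has H\"older coefficients in non-divergence form. Levi's parametrix series \cite[Chs.~1 and 9]{F64} then converges uniformly, with Gaussian bounds, and its terms are holomorphic in $g$. So $g\mapsto\mathsf H[g](x,t)$ is holomorphic and bounded on a ball of $C^{3/2}$, uniformly in $x$ and $t\leqslant1$. The same series shows that changing $g$ outside $B_1(x)$ changes the value by $O(t^M)$. Let $\bar L_t$ be the derivative at $\bar g$. After cutting off $\bar g-I$ outside $B_2(x)$, assertion (2) follows from Cauchy's estimates.

The kernel $\rho_g$ is the Green function of $\mu\partial_t-\partial_i\mathsf a^{ij}\partial_j$, where $\mu=\sqrt{\det g}$ and $\mathsf a=\mu g^{-1}$. Let $\dot\mu,\dot{\mathsf a}$ be the variations of these coefficients in the direction $h$. Duhamel's formula gives
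\[
\int\chi\,\bar L_th\,dx=-(4\pi t)^{n/2}\int\big(\dot{\mathsf a}^{ij}\partial_{y_i}\partial_{y'_j}Y+\dot\mu\,\partial_tY\big)(y,y,t)\,dy,
\]
where $Y(y,y',t)=\int_0^t\!\int\bar\rho(y,x,s)\chi(x)\bar\rho(x,y',t-s)\,dx\,ds$. This $Y$ is the derivative at $\zeta=0$ of the heat kernel of $\Delta_{\bar g}+\zeta\chi/\bar\mu$. It therefore has an expansion $(4\pi t)^{-n/2}e^{-\bar\sd^2/4t}\sum_{j\geqslant1}t^jY_j(y,y')$, valid with derivatives \cite[Ch.~2]{BGV}. It also has Gaussian decay away from the support of $\chi$. This proves (3).
\end{proof}

\subsection{Gain of regularity}

\begin{prop}\label{gain}
Let $s>3/2$ with $s,s+\frac1{10}\notin\mathbb N$. Let $g\in C^s$ be a metric written in harmonic coordinates near a point, and suppose that $\Phi[g]$ has an expansion there. Then $g\in C^{s+1/10}$ near that point.
\end{prop}

\begin{proof}
By locality we may rescale and cut off. So we assume that $g$ is defined on $\R^n$, that $\|g-I\|_{C^s}$ is small, and that the hypotheses hold on $B_4$.

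Let $S_r$ be the Fourier multiplier $\psi(r\xi)$, where $\psi$ is a bump function equal to $1$ on $B_1$ and supported in $B_2$. Put $P_r=S_r-S_{2r}$. All scales $r$ below are dyadic. We have $|P_rg|\leqslant Cr^s$, and it suffices to prove
\begin{equation}\label{goal}
|P_{r_0}g(x_0)|\leqslant Cr_0^{s+1/10}\quad\text{for all }x_0\in B_1\text{ and all small }r_0.
\end{equation}
By an affine change of coordinates we take $x_0=0$ and $g(0)=I$. This distorts $\psi$ slightly, which is harmless. The hypotheses still hold on $B_1$.

We choose first $\eps=\eps(n,s)$ small, then an integer $N\geqslant4s/\eps$, and then $M$ large. Set
\[
R=r_0^{1/(1+2\eps)},\qquad\tau\text{ dyadic with }R^{\eps/N}\leqslant\tau<2R^{\eps/N}.
\]
We take $M$ so large that $\tau^{2M}+R^{4M-n}\leqslant CR^{7s}$. The letter $\Lambda$ denotes a quantity $C\tau^{-C_1}$, where $C_1$ may increase from line to line but depends only on $n$ and $s$.

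For $R^3\leqslant r\leqslant\tau R$ put
\[
\ell=r/\tau,\qquad\bar g=S_\ell g,\qquad h=g-\bar g,\qquad\sD f=\sum_{l=0}^M(-1)^l\binom Ml f(lr^2).
\]
The operator $\sD$ acts in the variable $t$ and annihilates polynomials of degree less than $M$. Note that $P_rh=P_rg$.

We apply Lem.~\ref{pert} after dilating by $1/\ell$. The times $lr^2$ become $l\tau^2$, and all derivatives of $\bar g$ are bounded. Also $\eta\leqslant C\ell^s$ and $e\leqslant C(|x|+\ell)$, where $x$ is the original coordinate. Lem.~\ref{pert}(1) gives $\sD\Phi[\bar g]=O(\tau^{2M})$. By hypothesis $\sD\Phi[g]=O(r^{2M})$ on $B_1$, and it is bounded elsewhere. Hence, with $\bar L_0=0$,
\begin{equation}\label{main}
|\sD\bar Lh+\sD Q(h)|\leqslant\Lambda(|x|+R)^{1/2}r^{2s}+C\,\mathbf 1_{\{|x|>1\}}.
\end{equation}

\textbf{Step 1 The trace and the divergence.} We have $|Q(h)|\leqslant C\ell^{2s}$. So \eqref{main} and Lem.~\ref{pert}(2) give
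\[
|\sD Lh|\leqslant\Lambda(|x|+R)^{1/2}r^s
\]
on $B_1$. Outside $B_1$ this bound is trivial. By Lem.~\ref{flat}(1), $\sD Lh$ is obtained from $r^2\sigma(h)$ by the multiplier
\[
\mp M\int e^{-r^2|\xi|^2y}\big(1-e^{-r^2|\xi|^2y}\big)^{M-1}d\pi_1(y),
\]
which has no zeros for $\xi\neq0$. Inverting it on an annulus yields $r^2|P_r\sigma(g)|\leqslant\Lambda(|x|+R)^{1/2}r^s$.

Harmonicity of the coordinates means $g^{ij}(\partial_ig_{jk}-\frac12\partial_kg_{ij})=0$. For $a\in C^s$ and $b\in C^{s-1}$, Taylor's formula gives $P_r(ab)=aP_rb+O(r^s)$. With $a=g^{-1}-I$ and $b=\partial g$, it follows that
\[
r\,|P_r(\dv g-\tfrac12\nabla\tr g)|\leqslant C(|x|+r)r^s.
\]
Since $\sigma(g)=\dv(\dv g-\frac12\nabla\tr g)-\frac12\Delta\tr g$, we obtain
\[
|P_r\tr g|+r|P_r\dv g|\leqslant\Lambda(|x|+R)^{1/2}r^s\qquad\text{for }R^3\leqslant r\leqslant\tau R.
\]
Now restrict to $R^2\leqslant r\leqslant\tau^2R$. Sum this bound over the scales between $R^3$ and $\ell$, and use the $C^s$ bound at scales below $R^3$. This gives
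\begin{equation}\label{gauge}
r|\nabla\tr h|+r|\dv h|\leqslant\Lambda(|x|+R)^{1/2}r^s.
\end{equation}

\textbf{Step 2 The localized energy.} Let $w=R^{-n/2}(1+|x/R|^2)^{-M}$, and put
\[
\mathcal E=\|wh\|_2^2+r^2\|w\nabla h\|_2^2\leqslant C\ell^{2s}.
\]
Cut $w^2$ into pieces supported in balls of radius $\ell$. Lem.~\ref{pert}(3) then gives $\int w^2\,\sD\bar Lh\,dx=O(\tau^{2M})$. So the linear term disappears when we integrate \eqref{main}:
\[
\Big|\int w^2\,\sD Q(h)\,dx\Big|\leqslant\Lambda R^{1/2}r^{2s}.
\]
We have $|w(x+ry)-w(x)|\leqslant C(r/R)(1+|y|)^{2M+1}w(x+ry)$. By Lem.~\ref{flat}(2), replacing $w^2\,\sD Q(h)$ by $\sD Q(wh)$ therefore changes the integral by at most $C(r/R)\mathcal E$.

Every symmetric matrix $T$ is within $C(|\tr T|+|T\xi|/|\xi|)$ of a traceless one annihilating $\xi$. By Lem.~\ref{flat}(3),
\[
\mp\sD\mathcal Q_{\cdot,\xi}(T)=|T|^2\int\big(1-e^{-r^2|\xi|^2y}\big)^Md\pi_2(y)+O\big(r^2|\xi||T|(|\xi||\tr T|+|T\xi|)\big).
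\]
The integral is non-negative, and it is bounded below on the support of the symbol of $P_r$. Take $T=\widehat{wh}(\xi)$ and integrate in $\xi$. By \eqref{gauge}, the error term contributes at most
\[
C\mathcal E^{1/2}\big(\Lambda R^{1/2}r^s+(r/R)\mathcal E^{1/2}\big).
\]
Also $\|P_r(wh)-wP_rh\|_2\leqslant C(r/R)\|wh\|_2$. We conclude that
\begin{equation}\label{energy}
b(r):=\|wP_rg\|_2\leqslant C(r/R)^{1/2}\mathcal E^{1/2}+\Lambda R^{1/4}r^s\qquad\text{for }R^2\leqslant r\leqslant\tau^2R.
\end{equation}

\textbf{Step 3 Iteration.} Let $\Sigma(r)=\sum_{r'\leqslant r}b(r')/r'$, so that $\Sigma(r)\leqslant Cr^{s-1}$ for $r\leqslant R$. Since $h=\sum_{r'<\ell}P_{r'}g$ and $\|w\nabla P_{r'}g\|_2\leqslant Cb(r')/r'$, we have $\mathcal E^{1/2}\leqslant C\ell\,\Sigma(\ell)$. Divide \eqref{energy} by $r$ and sum over scales. For $R^2\leqslant r\leqslant R^{1+\eps}$ this gives
\begin{align*}
\Sigma(r)&\leqslant C(r/R)^{1/2}\tau^{-1}\Sigma(r/\tau)+\Lambda R^{1/4}r^{s-1}+CR^{2(s-1)}\\
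&\leqslant CR^{\eps/4}\Sigma(r/\tau)+CR^{s-7/8},
\end{align*}
because $\Lambda\leqslant CR^{-1/8}$ when $\eps$ is small. Apply this $N$ times, starting at $r_0=R^{1+2\eps}$. We get
\[
\Sigma(r_0)\leqslant CR^{N\eps/4}+CR^{s-7/8}\leqslant CR^{s-7/8},
\]
and so $b(r_0)\leqslant CR^{s+1/8}$. Finally, $P_{r_0}g$ is reproduced by convolution with a Schwartz kernel at scale $r_0$. By the Cauchy--Schwarz inequality,
\[
|P_{r_0}g(0)|\leqslant C(R/r_0)^{n/2}b(r_0)\leqslant CR^{s+1/8-n\eps}.
\]
For $\eps$ small this implies \eqref{goal}.
\end{proof}

\subsection{Proof of the characterization of smoothness}

\begin{proof}[Proof of Thm.~\ref{thmB}]
Condition (1) implies (2) and (3) by \eqref{classical} and locality.

Conversely, (2) gives $\delta(x,r)\leqslant Cr^2$ locally uniformly on $U$. So does (3), by Lem.~\ref{heatvol} and $k_t(0)=(4\pi t)^{-n/2}(1+O(t))$. By Prop.~\ref{charts}, $U$ is covered by harmonic charts in which $g\in C^{s_0}$, with $s_0=31/20$.

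Under (2), integration against the Gaussian shows that $\mathsf V[g]$ has an expansion. Under (3), $\mathsf H[g]$ has one, by locality. Applying Prop.~\ref{gain} at every point, we get inductively $g\in C^{s_0+j/10}_{\mathrm{loc}}$ for all $j$. The transition maps are smooth because their components are harmonic.
\end{proof}

\section{Regularity of RCD spaces with one-point homogeneity}\label{sec5}

By Lem.~\ref{noncol} we may assume that $X$ is non-collapsed and $\m=\Hn$.

\subsection{Smoothness of heat-homogeneous spaces}

\begin{proof}[Proof of Thm.~\ref{thmA}]
Write $\rho(x,x,t)=\Theta(t)$.

\textbf{Step 1 H\"older charts.} For $t\leqslant1$ we have $\rho(x,y,t)\leqslant\Theta(t)\leqslant Ct^{-n/2}$. Average the upper bound of Lem.~\ref{heatvol} over the ball in \eqref{BMS}. This gives
\[
t^{n/2}\big(\Theta(2t)-k_{2t}(0)\big)\leqslant C\sqrt t.
\]
The lower bound of the same lemma now yields $\delta(x,r)\leqslant Cr$ at every point. By Prop.~\ref{charts} there is a harmonic chart in which $g\in C^\alpha\cap W^{1,2}$ for some $\alpha>0$.

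\textbf{Step 2 The pull-back metrics.} Consider the maps
\[
\Psi_t:x\mapsto\rho(x,\cdot,t)\in L^2(X),\qquad(g_t)_{ij}=\langle\partial_i\Psi_t,\partial_j\Psi_t\rangle_{L^2}.
\]
We claim that on any open subset of the chart, and for every $k\geqslant0$,
\begin{equation}\label{smoother}
g\in C^{k,\alpha}_{\mathrm{loc}}\ \Longrightarrow\ g_t\in C^{k+1,\alpha}_{\mathrm{loc}}.
\end{equation}
For $f_0\in L^2$ let $f=\langle\Psi_t,f_0\rangle=e^{t\Delta}f_0$. Every $\Delta^jf$ is locally Lipschitz, with bound $C\|f_0\|_2$. In the chart $u$ we have $\partial_if=g_{ij}\langle\nabla f,\nabla u_j\rangle\in W^{1,2}_{\mathrm{loc}}$. As the coordinates are harmonic, $f$ is a strong solution of $g^{ij}\partial_i\partial_jf=\Delta f$, and the same applies to each $\Delta^jf$. Schauder theory bounds $f$ in $C^{k+2,\alpha}_{\mathrm{loc}}$ by $C\|f_0\|_2$. By duality $\Psi_t$ is of class $C^{k+2,\alpha}$ with values in $L^2$, which proves \eqref{smoother}.

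Since $\|\Psi_t\|^2=\Theta(2t)$ is constant and $\Delta\Psi_t=\partial_t\Psi_t$,
\begin{equation}\label{trace}
\tr_gg_t=\tfrac12\Delta\|\Psi_t\|^2-\langle\Psi_t,\Delta\Psi_t\rangle=-\Theta'(2t).
\end{equation}
In particular this trace does not depend on the point.

\textbf{Step 3 Smoothness near one point.} Let $W(x)$ be the span of the matrices $g_t(x)$, $t>0$. Choose $x_0$ in the chart where its dimension $p$ is maximal. Choose $t_1,\ldots,t_p$ so that the matrices $\gamma_i=g_{t_i}$ form a basis of $W(x_0)$. By continuity and maximality, they form a basis of $W(x)$ for all $x$ near $x_0$.

By \cite{AHPT21}, and \cite[Sec.~3]{BGHZ23} in the non-compact case, $t\,\m(B_{\sqrt t}(\cdot))\,g_t$ converges in $L^2_{\mathrm{loc}}$ to a positive multiple of $g$ as $t\to0$. Hence $g(x)\in W(x)$ for almost every $x$, and by continuity for every $x$ near $x_0$. Write $g=\sum_ia_i\gamma_i$ with $a_i$ continuous. Then \eqref{trace} reads
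\[
\tr\Big(\big(\textstyle\sum_ia_i\gamma_i\big)^{-1}\gamma_j\Big)=-\Theta'(2t_j),\qquad j=1,\ldots,p.
\]
The Jacobian of this system with respect to $a$ is $-(\langle\gamma_i,\gamma_j\rangle_g)$, which is negative definite. By the implicit function theorem, on a fixed neighborhood of $x_0$, the metric $g(x)$ is a smooth function of $\gamma_1(x),\ldots,\gamma_p(x)$. Iterating \eqref{smoother} shows that $g$ is smooth on this neighborhood.

\textbf{Step 4 Smoothness everywhere.} By locality and \eqref{classical} at $x_0$, the function $(4\pi t)^{n/2}\Theta(t)$ has an asymptotic expansion in powers of $t$. As it is independent of the point, condition (3) of Thm.~\ref{thmB} holds on all of $X$. So $X$ is smooth. Since $\sd$ is a complete length metric, it is the Riemannian distance.
\end{proof}

\subsection{Regularity of ball-homogeneous spaces}

\begin{proof}[Proof of Thm.~\ref{thmC}]
Assertion (2) follows from \eqref{classical} and Thm.~\ref{thmB}. For (1), note that the deficit $\delta(r)$ is independent of the point for small $r$. By Prop.~\ref{charts} it suffices to show $\delta(r)\leqslant Cr^2$.

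From \eqref{BMS} we have $\delta(r)\leqslant Cr$. So there is a chart with $g\in C^0\cap W^{1,2}$. Extend $g$ to $\R^n$, constant at infinity, and put $\phi=\frac12\log\det g$. As in \cite{KLP21}, we compare distances with lengths of coordinate segments:
\[
\sd^2(x,x+z)\leqslant\int_0^1g_{x+az}(z,z)\,da.
\]
Let $\mathcal N_x(\zeta)=(4\pi)^{-n/2}e^{\phi(x)-g_x(\zeta,\zeta)/4}$, which is a probability density. The inequality $e^y\geqslant1+y$ gives
\[
1-\mathsf V(x,t)\leqslant\int\mathcal N_x(\zeta)\Big(\frac14\int_0^1(g_{x+a\sqrt t\zeta}-g_x)(\zeta,\zeta)\,da-\phi(x+\sqrt t\zeta)+\phi(x)\Big)d\zeta.
\]
Integrate in $x$ against a non-negative bump function supported in the chart. Each term is an integral of $f(x,\zeta)(q(x+v)-q(x))$, with $v=a\sqrt t\zeta$. Here $q$ is $\phi$ or a component of $g$, and $f$ is even in $\zeta$, with $\|\nabla_xf(\cdot,\zeta)\|_2\leqslant Ce^{-c|\zeta|^2}$. Symmetrizing in $\zeta$ and summing by parts turns the integral over $x$ into
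\[
-\frac12\int\big(f(x+v,\zeta)-f(x,\zeta)\big)\big(q(x+v)-q(x)\big)\,dx=O\big(t|\zeta|^2e^{-c|\zeta|^2}\big).
\]
Thus the average of $1-\mathsf V$ is at most $Ct$. On the other hand, \eqref{layer} applied to the Gaussian gives $1-\mathsf V\geqslant c\,\delta(\sqrt t)-Ct$. Hence $\delta(\sqrt t)\leqslant Ct$.
\end{proof}

\begin{remark}\label{rmkgap}
To answer Huang's question for balls, it remains to find one point near which a ball-homogeneous space is smooth. Step 3 in the proof of Thm.~\ref{thmA} does not carry over. The maps $x\mapsto\varphi(\sd_x)\in L^2$ also have constant norm and constant energy density, but we have no analogue of \eqref{smoother} for their pull-back metrics.
\end{remark}

\section{Appendix: variations at the flat metric}

\begin{proof}[Proof of Lem.~\ref{flat}]
For a plane wave $h=Te^{i\xi\cdot x}$ put $\lambda=t|\xi|^2$ and $\hat\sigma=|\xi|^2\tr T-T(\xi,\xi)$. We omit the factor $e^{i\xi\cdot x}$.

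Once (2) is known, the existence of $\mathcal Q_{t,\xi}$ follows from Plancherel's theorem. It is a smooth function of $\sqrt t\,\xi$, bounded by $C(1+\lambda)$. It is even, by invariance under $x\mapsto-x$. It vanishes at $\xi=0$, because $\Phi=1$ for constant metrics. Hence it is $O(\lambda)$. So it remains to prove (1), (2) and the formula in (3).

\textbf{The case $\Phi=\mathsf V$.} Let $Z$ be a centered Gaussian vector with covariance $2tI$. Put $h_1=h(x+Z)$ and $A=\int_0^1h(x+aZ)(Z,Z)\,da$, and let $F$ be given by \eqref{defF} with $z=Z$. By \eqref{dist},
\begin{align*}
L_th&=\mathbb E\Big[\frac{\tr h_1}2-\frac A{4t}\Big],\\
Q_t(h)&=\mathbb E\Big[\frac{\Var F}{4t}+\frac{A^2}{32t^2}-\frac{A\tr h_1}{8t}+\frac{(\tr h_1)^2}8-\frac{|h_1|^2}4\Big].
\end{align*}
This gives (2). For a plane wave, one integration by parts in $a$ gives
\[
L_th=\frac{\tr T}2e^{-\lambda}-\int_0^1\Big(\frac{\tr T}2-ta^2T(\xi,\xi)\Big)e^{-\lambda a^2}da=-t\hat\sigma\int_0^1a^2e^{-\lambda a^2}da,
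\]
which is (1).

Suppose $\tr T=0$ and $T\xi=0$. Put $p=\xi\cdot Z$ and $S=2(1-\cos p)/p^2$. Up to an additive constant, $F(a)=e^{iap}\big(TZ-\xi\,T(Z,Z)/(2p)\big)$. Therefore
\[
\Var F=(1-S)\Big(|TZ|^2+\frac{|\xi|^2|T(Z,Z)|^2}{4p^2}\Big),\qquad|A|^2=S\,|T(Z,Z)|^2.
\]
The variables $TZ$ and $T(Z,Z)$ are independent of $p$, with mean squares $2t|T|^2$ and $8t^2|T|^2$. Hence
\[
\mathcal Q_{t,\xi}(T)=|T|^2\,\mathbb E\Big[(1-S)\Big(\frac14+\frac\lambda{2p^2}\Big)\Big].
\]
Now use $\mathbb E\cos(ap)=e^{-\lambda a^2}$ together with
\[
1-S=2\int_0^1(1-a)(1-\cos ap)\,da,\qquad\frac{1-S}{p^2}=\frac13\int_0^1(1-a)^3\cos(ap)\,da.
\]
After one more integration by parts,
\[
\mathcal Q_{t,\xi}(T)=|T|^2\int_0^1\big(1-e^{-\lambda a^2}\big)\Big(\frac{1-a}2+\frac{(1-a)^2(1+2a)}{12a^2}\Big)da.
\]
The weight is positive, which proves (3).

\textbf{The case $\Phi=\mathsf H$.} Let $\rho_0$ be the Euclidean heat kernel, and let $\star$ denote composition of kernels in space and time. With $\mu,\mathsf a$ as in the proof of Lem.~\ref{pert}, expand
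\[
\partial_i(\mathsf a-I)^{ij}\partial_j-(\mu-1)\partial_t=\mathcal P_1+\mathcal P_2+\cdots
\]
in powers of $h$. The first two variations of $\rho$ are
\[
\rho_0\star\mathcal P_1\rho_0\qquad\text{and}\qquad\rho_0\star\mathcal P_2\rho_0+\rho_0\star\mathcal P_1\rho_0\star\mathcal P_1\rho_0.
\]
In each term the times of the kernels add up to $t$. By a partition of unity we may assume that a specified one is at least $t/4$. Move all time derivatives to that kernel. Integrating by parts at most once against each coefficient, arrange that every other kernel carries at most one space derivative. Those kernels are then integrable in space and time, with Gaussian tails. This proves (2).

Let $f(\lambda)=\int_0^1e^{-\lambda a(1-a)}da$. The coefficients of $\mathcal P_1$ are $\dot\mu=\frac12\tr T$ and $\dot{\mathsf a}=\dot\mu I-T$. Gaussian integration gives
\[
L_th=-\tfrac12\tr\dot{\mathsf a}\,f-t\,\dot{\mathsf a}(\xi,\xi)f'-\dot\mu\big((1-\tfrac n2)f+\lambda f'\big)=-t\hat\sigma f'(\lambda),
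\]
which is (1).

If $\tr T=0$ and $T\xi=0$, then $\mathcal P_1=-\partial_ih_{ij}\partial_j$. The term with $\mathcal P_2$ contributes to $\mathcal Q_{t,\xi}(T)$ a quantity independent of $|\xi|$. The other term contributes
\[
(4\pi t)^{n/2}\,\frac{t^2}2\int_0^1\!\!\int|T(k,k)|^2e^{-t(1-a)|k|^2-ta|k+\xi|^2}\frac{dk}{(2\pi)^n}\,da=\frac14|T|^2f(\lambda).
\]
Since the sum vanishes at $\xi=0$, we obtain
\[
\mathcal Q_{t,\xi}(T)=-\frac14|T|^2\int_0^1\big(1-e^{-\lambda a(1-a)}\big)\,da,
\]
which proves (3).
\end{proof}

\end{document}
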